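# A variational ladder bound for the equation of state in the BEC-BCS crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper bound on the zero-temperature grand potential of the two-component Fermi gas that holds at every scattering length and in the thermodynamic limit. It consists of a BCS term and the fully antisymmetrised ladder energy of four quasiparticles. Operator inequalities absorb all remaining linked clusters into an explicit shift of the energy denominators. The bound lies below the BCS-Leggett result at all couplings and is exact through second order in $k_Fa$ on the BCS side. At unitarity it reduces to one-dimensional integrals and gives $\xi<0.446$ for the Bertsch parameter.

## I. Introduction

The equation of state of the BEC-BCS crossover is a standard test of non-perturbative methods. Faigle-Cedzich, Pawlowski and Wetterich computed it with the functional renormalisation group by integrating density fluctuations over the chemical potential [1]. They found $\xi=0.362$, close to experiment [2] and to auxiliary-field Monte Carlo [3]. Their truncation has no error estimate, and they note deviations on the BCS side. Gaussian fluctuation theory [4] and Luttinger-Ward theory [5] do not fix the sign of their errors either.

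Variational methods do fix it. Fixed-node Monte Carlo gives good upper bounds [6–8], subject to statistical errors and to extrapolations in particle number and range. The best published analytic bound that we know is the BCS-Leggett value $\xi\le0.5906$ [9]. Goto recently proved stability and the existence of the thermodynamic limit, with $0\le\xi\le1$ [10].

Four-fermion corrections to the BCS state were proposed by Tan and Levin [11]. They also underlie Bogoliubov coupled-cluster theory [12], whose projected energy is not a bound. Related trial states give the Huang-Yang energy of the dilute repulsive gas [13]. Shifted denominators are familiar as an approximation from coupled-pair theories [14].

In the present work we show that an explicit shift turns the ladder energy into a true bound, without a small parameter. This gives one-sided error control over the whole crossover. The result falls short of [1] in two respects: our value of $\xi$ is further from experiment, and we obtain no statement on the gap. It is also weaker than the best fixed-node results.

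## II. Ultracold Fermi gases with correlated quasiparticles

We set $\hbar=2M=1$ and use the dual measures $\int_k=\int d^3k/4\pi$ and $\int_x=\int d^3x/2\pi^2$. The grand-canonical Hamiltonian is

$$H=\int_x\Big[\sum_\sigma\psi_\sigma^\dagger(-\nabla^2-\mu)\psi_\sigma-U\Phi^\dagger\Phi\Big],\qquad \Phi=\psi_\downarrow\psi_\uparrow,\qquad \frac1U=\int_k\frac1{2k^2}-\frac{\pi}{4a}. \tag{1}$$

It is defined on a finite periodic lattice, where $k^2$ stands for the lattice dispersion. The volume is sent to infinity first, and then the spacing to zero [15]. We write $\Omega$ for the ground-state energy of (1) per unit volume $\int_x1$. At unitarity,

$$\Omega=-\tfrac4{15}\,\xi^{-3/2}\mu^{5/2}. \tag{2}$$

### A. Trial state

Choose radial functions $u,v\ge0$ with $u^2+v^2=1$ and $v=\Delta/2k^2+O(k^{-4})$. Quasiparticles with vacuum $|0\rangle$ are defined by

$$\psi_{k\uparrow}=u_k\gamma_{k\uparrow}+v_k\gamma^\dagger_{-k\downarrow},\qquad \psi_{k\downarrow}=u_k\gamma_{k\downarrow}-v_k\gamma^\dagger_{-k\uparrow}.$$

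The mean-field quantities are

$$E_k=(k^2-\mu)(u_k^2-v_k^2)+2\Delta u_kv_k,\qquad \Omega_0=\int_k(k^2-\mu-E_k)+\frac{\Delta^2}U. \tag{3}$$

For a radial function $p$ we write $\hat p_{x\sigma}=\int_kp_ke^{ikx}\gamma_{k\sigma}$ and $\|p\|^2=\int_kp_k^2$.

Now choose a bounded form factor $g\ge0$ of compact support and an amplitude $y>0$. Also choose radial energies $\tilde E_k=k^2+O(1)$ with $\tilde E_k\ge\epsilon>0$. With $\tilde H=\sum_\sigma\int_k\tilde E_k\gamma^\dagger_{k\sigma}\gamma_{k\sigma}$, the trial state is

$$\Psi\propto e^T|0\rangle,\qquad T=\int_0^\infty dt\,e^{-t\tilde H}Ve^{t\tilde H},\qquad V=y\int_x(\hat u^\dagger\hat g^\dagger)_{x\uparrow}(\hat u^\dagger\hat g^\dagger)_{x\downarrow}. \tag{4}$$

Let $n_g=\|g\|^2$, $n_v=\|v\|^2$, $n_{gv}=\int_kg_kv_k$ and $m_{kq}=u_kg_q-g_ku_q$. The inverse ladder coupling $\tau$ is defined by

$$n_g^2\,\tau=\frac{n_g^2}U-\frac14\int_{k,q,q'}\frac{m_{kq}^2\,m_{k'q'}^2}{\tilde E_k+\tilde E_q+\tilde E_{k'}+\tilde E_{q'}},\qquad k'=-k-q-q'. \tag{5}$$

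It contains all exchange terms. The linear divergence cancels between its two parts.

### B. Pauli blocking and the variational bound

The operator $V$ does not change if $u$ is replaced by $f=u-\lambda g$. We choose $\lambda\ge0$ with $f\ge0$, and define

$$c_1=\int_kfg,\quad c_2=\|fg\|^2,\quad c_\infty=\sup fg,\quad d=\int_k\frac{f^4}{4\tilde E^2},\quad J=\int_0^\infty dt\,e^{-3\epsilon t}\|fe^{-t\tilde E}\|,$$

$$R(P)=\frac1U-\int_k\frac{f_k^2f_{P-k}^2}{\tilde E_k+\tilde E_{P-k}},\qquad R_\epsilon=\frac1U-\int_k\frac{f^4}{2\tilde E+2\epsilon},$$

$$B_1=\frac{4n_g^2+c_2n_g}{4\epsilon}+2c_\infty n_g^{3/2}J,\qquad B_2=\frac{3c_1n_g}{4\epsilon}+c_2n_g^{1/2}J.$$

Let $R_0$ and $R_1\ge0$ satisfy $R(P)\le R_0+R_1P^2$ for all sums $P$ of two momenta in the support of $g$. Choose $\omega>0$ with $\sigma=2y\omega^2-y^2R_0>0$. The shift is

$$\begin{aligned}\Sigma_k={}&2yn_{gv}\,g_kv_k-y^2\Big[n_gR_\epsilon-\frac{B_2}2-2R_1\|kg\|^2-\frac{y^2d^2\|g\tilde E\|^2}{\sigma}\Big]g_k^2\\&+\frac{y^2}2\Big(B_1+\frac{B_2}4\Big)f_k^2+\frac{y^2(\|v\|+\omega\|g\|)^2}{\sigma}\,(v_k-\omega g_k)^2.\end{aligned} \tag{6}$$

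**Theorem.** *If $\tilde E_k\ge E_k+\Sigma_k$ for all $k$, then*

$$\Omega\le\Omega_0-2y\,n_{gv}^2+y^2n_g^2\,\tau. \tag{7}$$

The proof is given in Appendix A and holds on every finite lattice. All constants in (6) and (7) converge as the regularisation is removed. It therefore suffices to check the hypotheses, with a margin, in the continuum. The density never enters as a parameter, so no fine-tuning arises.

### C. Reduction to radial integrals

Assume that $g/u$ does not increase with $|k|$. Choose $\chi>-\epsilon$, and let $\langle\cdot\rangle_g$ be the average with weight $g^2/n_g$. With $*$ denoting convolution, set

$$s=\frac{v^2*g^2+(ug)*(ug)}{n_g},\qquad \iota=\int_k\frac{f_k^2(\tilde E_k-k^2-\chi)_+}{\tilde E_k+3\epsilon},$$

$$\frac{\rho^3}3=2n_v+\frac2{n_g}\Big(\int_kug\Big)^2-\|s\|^2+2\iota,\qquad \kappa^2=\tfrac12\langle q^2\rangle_g+\langle\tilde E\rangle_g+\chi. \tag{8}$$

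We show in Appendix B that

$$\tau\le\mathcal T(\rho,\kappa)-\frac\pi{4a},\qquad \mathcal T(\rho,\kappa)=\frac12\Big[\rho+\kappa\arctan\frac\kappa\rho\Big]. \tag{9}$$

## III. Results

Table I compares the result at unitarity with the literature.

| Method | $\xi$ | Status |
|---|---|---|
| This work | $<0.446$ | analytic bound |
| BCS-Leggett [9] | $0.5906$ | analytic bound |
| Fixed-node Monte Carlo [6], [7], [8] | $0.44(1)$, $0.42(1)$, $0.383(1)$ | numerical bounds at finite $N$ |
| Functional renormalisation [1] | $0.362$ | truncation |
| Auxiliary-field Monte Carlo [3] | $0.367(7)$ | numerical estimate |
| Experiment [2] | $0.376(5)$ | measurement |

*Table I. Bertsch parameter.*

### A. Equation of state

**All couplings.** Take the BCS-Leggett solution for $u,v,\Delta$, any $g$ with $n_{gv}>0$, and $\tilde E=E+1$. Then $\Sigma=O(y)$, so the theorem applies for small $y$. Hence (7) is strictly below the mean-field potential at every coupling and positive density.

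**Unitarity.** Appendix C gives parameters with $\mu=0.7$ for which

$$\Omega_0<-0.1768,\qquad n_{gv}>0.3756,\qquad n_g=0.26750,\qquad \tau<1.458,\qquad y=1.35.$$

Then (7) yields $\Omega<-0.3675$, and (2) gives

$$\xi<0.446. \tag{10}$$

This removes about two thirds of the difference between mean-field theory and experiment. By (2), it also bounds the density, its variance and its skewness from below by $3.35$ times their ideal-gas values.

**BCS side.** With the Fermi sea as reference, (7) reproduces the Legendre transform of

$$\frac EN=\frac35\epsilon_F\Big[1+\frac{10}{9\pi}k_Fa+\frac{4(11-2\ln2)}{21\pi^2}(k_Fa)^2+o\big((k_Fa)^2\big)\Big]. \tag{11}$$

This is the exact expansion of Huang and Yang [16]. BCS-Leggett theory misses both interaction terms.

**BEC side.** At low density, (7) is the potential of a Bose gas of dimers with scattering length below $1.23a$. Mean-field theory gives $2a$, and the exact value is $0.60a$ [17]. Both limits are derived in Appendix D.

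### B. Gap

The parameter $\Delta$ in (3) is variational. Since (7) bounds only the extensive energy, it does not bound the pairing gap. We make no claim on the value $\Delta/\epsilon_F=0.392$ of [1].

## IV. Conclusion

We have shown that the ladder energy on top of a BCS state is an upper bound once its denominators are shifted by (6). This gives a single analytic bound for the whole crossover. It is exact to second order at weak coupling and yields $\xi<0.446$.

The parameters were chosen by hand, and (9) is not an equality. A direct evaluation of (5) would therefore lower the bound. A lower bound of comparable quality and control of the gap remain open.

## Appendix A: Proof of the bound

All expectation values refer to the normalised state $\Psi$ and are per unit volume. The state is invariant under translations and under exchange of the spin labels. It contains equal and even numbers of $\uparrow$ and $\downarrow$ quasiparticles.

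Let $n_k$ be the occupation per spin and $N_p=\int_kp_k^2n_k$. We use repeatedly that the operator norm of $\hat p_x$ is $\|p\|$, and that $\|\hat p_x\Psi\|^2=N_p$.

### 1. Removal of the contact term

Let $A=y\,\hat g_\uparrow\hat g_\downarrow$ and $Y=\Delta+A^\dagger$. Positivity of $(Y-U\Phi)^\dagger(Y-U\Phi)$ gives

$$-U\Phi^\dagger\Phi\le Y^\dagger Y/U-Y^\dagger\Phi-\Phi^\dagger Y.$$

In terms of quasiparticles,

$$\Phi=\hat u_\downarrow\hat u_\uparrow+\hat v_\downarrow^\dagger\hat v_\uparrow^\dagger+\hat u_\downarrow\hat v^\dagger_\downarrow-\hat v^\dagger_\uparrow\hat u_\uparrow.$$

By parity of the quasiparticle numbers, only the last two terms contribute to $\langle\Phi\rangle$ and only the first two to $\langle A\Phi\rangle$. Also $\langle A\rangle=0$.

Since $[\tilde H,T]=V$, we have $\tilde H\Psi=V\Psi$ and thus $\langle\tilde H\rangle=\langle V\rangle$. Together with $\int_xA\,\hat u_\downarrow\hat u_\uparrow=V^\dagger$, this gives

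$$\langle H\rangle\le\Omega_0-2\int_k(\tilde E_k-E_k)n_k-\langle V\rangle+\frac{\langle AA^\dagger\rangle}U-2\,\mathrm{Re}\langle A\hat v_\downarrow^\dagger\hat v_\uparrow^\dagger\rangle. \tag{A1}$$

Put $\alpha=\hat g_\uparrow\hat g_\downarrow\Psi$ and $\eta=\hat v_\uparrow\hat v_\downarrow\Psi$. Normal ordering yields

$$\langle AA^\dagger\rangle=y^2\big(n_g^2-2n_gN_g+\|\alpha\|^2\big),$$

$$\langle A\hat v_\downarrow^\dagger\hat v_\uparrow^\dagger\rangle=y\Big(n_{gv}^2-2n_{gv}\int_kg_kv_kn_k+\langle\eta,\alpha\rangle\Big). \tag{A2}$$

### 2. Exact expansion of $\langle V\rangle$

In this step, creation operators sit at $z$. Annihilation operators sit at $x$ and carry an extra factor $e^{-t\tilde E}$. Let $F,C,G$ be the Fourier transforms of $f^2e^{-t\tilde E}$, $fge^{-t\tilde E}$ and $g^2e^{-t\tilde E}$, evaluated at $z-x$. Define

$$M=FG-C^2,\qquad L=\hat g\hat f,\qquad \phi=F\hat g-C\hat f,\qquad \phi'=G\hat f-C\hat g.$$

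In $\langle V\rangle$, let $\hat f^\dagger_{z\uparrow}$ act to the left. The identity $\hat f_{z\uparrow}\Psi=[\hat f_{z\uparrow},T]\Psi$ then gives

$$\langle V\rangle=y^2\int_0^\infty dt\int_x\big\langle(\phi\,\hat g^\dagger)_\uparrow\,(L\hat f^\dagger\hat g^\dagger)_\downarrow\big\rangle.$$

The anticommutation relations imply

$$\phi\hat g^\dagger=M-\hat g^\dagger\phi,\qquad [L,\hat f^\dagger]=\phi,\qquad [L,\hat g^\dagger]=-\phi'.$$

Therefore

$$\langle V\rangle=y^2\int_0^\infty dt\int_x\big\langle(M-\hat g^\dagger\phi)_\uparrow\,(M-\hat g^\dagger\phi-\hat f^\dagger\phi'+\hat f^\dagger\hat g^\dagger L)_\downarrow\big\rangle. \tag{A3}$$

This is a sum of eighteen normal-ordered terms. The Fourier transform of $M$ at momentum $Q$ is

$$\tfrac12\int_qm^2_{Q-q,q}\,e^{-t(\tilde E_{Q-q}+\tilde E_q)}.$$

It is nonnegative and at most the transform of $FG$. The term $M^2$ and the constants in (A2) combine to the last two terms of (7).

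### 3. One-body terms

The three terms with kernel $MC$ contribute nonnegatively to $\langle V\rangle$, because all their Fourier transforms are nonnegative. We drop them.

Let $\Pi_t(P)$ be the transform of $F^2$. Cauchy-Schwarz gives

$$0\le\Pi_t(P)\le\Pi_t(0)=\int_kf^4e^{-2t\tilde E}.$$

The transform of $MF$ is thus at most $n_ge^{-\epsilon t}\Pi_t(0)$. The two terms $MF\hat g^\dagger\hat g$ and the one-body terms of (A2) together contribute to (A1) at most

$$4yn_{gv}\int_kg_kv_kn_k-2y^2n_gR_\epsilon N_g. \tag{A4}$$

### 4. The ladder term

The term with kernel $F^2$ cancels the divergence of $\|\alpha\|^2/U$. Let $\alpha_t$ denote $\alpha$ with $g$ replaced by $ge^{-t\tilde E}$, and let

$$\beta=\int_0^\infty dt\,\Pi_t(-i\nabla)(\alpha-\alpha_t).$$

Together with the two-body terms of (A2), the contribution to (A1) is

$$Q=\mathrm{Re}\big\langle\alpha,\;y^2R(-i\nabla)\alpha+y^2\beta-2y\eta\big\rangle.$$

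We change one factor of the pair at a time. This gives

$$\|\nabla\alpha\|\le2\|kg\|N_g^{1/2},\qquad \|\beta\|\le2d\,\|g\tilde E\|N_g^{1/2},$$

$$\|\eta-\omega^2\alpha\|\le(\|v\|+\omega\|g\|)N_{v-\omega g}^{1/2}.$$

For $\beta$ we used $1-e^{-t\tilde E}\le t\tilde E$ and $\int_0^\infty t\,\Pi_t(0)\,dt=d$.

The coefficient of $\|\alpha\|^2$ in $Q$ is at most $-\sigma$, apart from the gradient term. Completing the square in $\|\alpha\|$ yields

$$Q\le4y^2R_1\|kg\|^2N_g+\frac{2y^4d^2\|g\tilde E\|^2}\sigma N_g+\frac{2y^2(\|v\|+\omega\|g\|)^2}\sigma N_{v-\omega g}. \tag{A5}$$

### 5. The remaining eleven terms

Each remaining term has the form $\int_xK(z-x)\langle\varphi_z,\varphi'_x\rangle$, where $\varphi$ and $\varphi'$ are products of annihilators applied to $\Psi$. By Plancherel's theorem and translation invariance, its modulus is at most $\sup|\hat K|\,\|\varphi\|\,\|\varphi'\|$.

Since $f\le1$, the suprema are bounded as follows, up to one factor $e^{-\epsilon t}$ per propagator:

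| $K$ | $F$ | $C$ | $FG$, $M$ | $FC$ | $CG$ | $C^2$ | $MG$ |
|---|---|---|---|---|---|---|---|
| $\sup\lvert\hat K\rvert$ | $1$ | $c_\infty$ | $n_g$ | $c_1$ | $c_\infty n_g$ | $c_2$ | $n_g^2$ |

In each of $\varphi$ and $\varphi'$ we let one annihilator act on $\Psi$, choosing an $\hat f$ if there is one. The others are bounded in operator norm. Integration over $t$ gives the following bounds, in which the first bracket refers to spin $\uparrow$.

| Terms | Bound on each |
|---|---|
| $MG\hat f^\dagger\hat f$, $\;M\hat f^\dagger\hat g^\dagger L$, $\;FG(\hat g^\dagger\hat g)(\hat f^\dagger\hat f)$, $\;F(\hat g^\dagger\hat g)(\hat f^\dagger\hat g^\dagger L)$ | $n_g^2N_f/4\epsilon$ |
| $C^2(\hat g^\dagger\hat f)(\hat f^\dagger\hat g)$ | $c_2n_gN_f/4\epsilon$ |
| $CG(\hat g^\dagger\hat f)(\hat f^\dagger\hat f)$, $\;C(\hat g^\dagger\hat f)(\hat f^\dagger\hat g^\dagger L)$ | $c_\infty n_g^{3/2}JN_f$ |
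| $FC(\hat g^\dagger\hat g)(\hat g^\dagger\hat f)$, its mirror image, $\;FC(\hat g^\dagger\hat g)(\hat f^\dagger\hat g)$ | $c_1n_g\sqrt{N_fN_g}/4\epsilon$ |
| $C^2(\hat g^\dagger\hat f)(\hat g^\dagger\hat f)$ | $c_2n_g^{1/2}J\sqrt{N_fN_g}$ |

Their total contribution to (A1) is at most

$$y^2\big(B_1N_f+B_2\sqrt{N_fN_g}\big)\le y^2\big[(B_1+B_2/4)N_f+B_2N_g\big]. \tag{A6}$$

The sum of (A4), (A5) and (A6) equals $2\int_k\Sigma_kn_k$. Hence

$$\Omega\le\Omega_0-2yn_{gv}^2+y^2n_g^2\tau-2\int_k(\tilde E_k-E_k-\Sigma_k)\,n_k.$$

The last integral is nonnegative by hypothesis, which proves (7). ∎

## Appendix B: Bound on the ladder integral

Restrict (5) to $|k|>|q|$ and $|k'|>|q'|$, which removes the factor $1/4$. In this region $0\le m_{kq}\le f_kg_q$. Define

$$w=\theta(|k|-|q|)\,m_{kq}^2/g_q^2\le f_k^2,$$

and define $w'$ likewise. With $D$ the denominator in (5), $\tau$ is the $g$-average over $q,q'$ of $1/U-\int_kww'/D$.

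Fix $q,q'$ and let $p=(k-k')/2$. Set

$$\kappa_{qq'}^2=\tfrac14(q+q')^2+\tfrac12(\tilde E_q+\tilde E_{q'})+\chi>0,\qquad D_0=2p^2+2\kappa_{qq'}^2.$$

With $\delta_k=(\tilde E_k-k^2-\chi)_+$ we have $D\le D_0+\delta_k+\delta_{k'}$. The weight $W=\min(1,ww'D_0/D)$ therefore obeys

$$1-W\le1-ww'+\frac{f_k^2\delta_k}{\tilde E_k+3\epsilon}+\frac{f_{k'}^2\delta_{k'}}{\tilde E_{k'}+3\epsilon}. \tag{B1}$$

Let $\rho_{qq'}^3/3=\int_p(1-W)$. Since $1/D_0$ decreases with $|p|$, removing a ball of this volume costs the most. Hence

$$\frac1U-\int_p\frac W{D_0}\le\frac1U-\int_{|p|>\rho_{qq'}}\frac1{D_0}=\mathcal T(\rho_{qq'},\kappa_{qq'})-\frac\pi{4a}. \tag{B2}$$

The function $\mathcal T$ is increasing and jointly concave in $X=\rho^3$ and $Z=\kappa^2$. Indeed,

$$\mathcal T_{XX}=-\frac1{9\rho(\rho^2+Z)^2},\qquad \mathcal T_{XZ}=-\frac1{6(\rho^2+Z)^2},$$

$$\mathcal T_{ZZ}=-\int_\rho^\infty\frac{p^2\,dp}{(p^2+Z)^3}\le-\frac\rho{4(\rho^2+Z)^2},$$

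so the Hessian is negative semidefinite. By Jensen's inequality we may insert the averages of $X$ and $Z$.

At fixed $Q=k+q$, the averages of $w$ and $w'$ are independent and both equal $1-s(Q)$. The average of $\int_p(1-ww')$ is therefore $\int_Q(2s-s^2)$. Since $\int_Qs=n_v+(\int_kug)^2/n_g$, this gives (8) and (9).

## Appendix C: Parameters at unitarity

We take $\mu=0.7$, $\Delta=1$ and

$$u_k^2-v_k^2=\frac{\zeta_k}{\sqrt{1+\zeta_k^2}},\qquad \zeta_k=k^2-0.7-0.45\,e^{-k^2/5},\qquad g_k=e^{-0.7k^2}.$$

The function $g$ is cut off at $k=10$, which affects none of the digits below. We further choose $\lambda=0.35$, $y=\omega=1.35$, $\epsilon=1.3$, $\chi=-0.48$, and

$$\tilde E=E+1.02\,gv-0.28\,g^2+0.155\,f^2+1.35\,(v-1.35g)^2. \tag{C1}$$

| $k$ | $u$ | $v$ | $g$ | $E$ | $\tilde E$ |
|---|---|---|---|---|---|
| 0 | 0.3503 | 0.9366 | 1 | 1.1844 | 2.0905 |
| 0.25 | 0.3644 | 0.9312 | 0.9572 | 1.1469 | 1.9756 |
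| 0.5 | 0.4124 | 0.9110 | 0.8395 | 1.0484 | 1.7000 |
| 0.75 | 0.5124 | 0.8587 | 0.6745 | 0.9453 | 1.4241 |
| 1 | 0.6825 | 0.7308 | 0.4966 | 0.9772 | 1.3234 |
| 1.25 | 0.8575 | 0.5145 | 0.3350 | 1.2882 | 1.5227 |
| 1.5 | 0.9445 | 0.3286 | 0.2070 | 1.8360 | 2.0146 |
| 1.75 | 0.9758 | 0.2187 | 0.1172 | 2.5633 | 2.7260 |
| 2 | 0.9878 | 0.1555 | 0.0608 | 3.4476 | 3.6083 |
| 2.25 | 0.9932 | 0.1166 | 0.0289 | 4.4755 | 4.6366 |
| 2.5 | 0.9958 | 0.0911 | 0.0126 | 5.6393 | 5.8003 |
| 2.75 | 0.9973 | 0.0733 | 0.0050 | 6.9350 | 7.0950 |
| 3 | 0.9982 | 0.0605 | 0.0018 | 8.3600 | 8.5188 |

The radial integrals were evaluated by hand with the trapezoidal rule of step $1/4$, using large-$k$ expansions for the tails. This is ordinary quadrature, not interval arithmetic. The values are rounded in the unfavourable direction.

As a check, $\Omega_0=-0.17690$ was obtained in two ways. One is direct integration. The other adds a rapidly convergent correction, $0.04933$, to the mean-field value $-0.22624$ given by elliptic integrals.

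### 1. Hypothesis of the theorem

We have $n_g=\sqrt\pi/(4\cdot1.4^{3/2})$ and $\|kg\|^2=0.2866$. Quadrature gives

$$n_{gv}=0.3757,\qquad n_v<0.661,\qquad c_1<0.51,\qquad c_2<0.078,$$

$$d<0.2,\qquad \|g\tilde E\|^2<0.79,\qquad R_\epsilon>1.01.$$

The maximum of $fg$ lies near $k=1.11$ and gives $c_\infty<0.262$. The minimum of $\tilde E$ is $1.32$, near $k=0.97$. From $\tilde E\ge k^2-0.55$ we get

$$J\le\Big(\frac{\sqrt\pi}{8\sqrt2}\Big)^{1/2}\frac{\Gamma(1/4)}{3.35^{1/4}}<1.07.$$

Thus $B_1<0.137$ and $B_2<0.122$.

For $k\ge1.25$ we have $\tilde E\le k^2$, and $\int_k[1-f^2\theta(k-1.25)]<1.24$. The argument of (B2) with $\rho=2$ then gives

$$R(P)\le\mathcal T(2,P/2)\le1+P^2/16.$$

Hence $\sigma=3.098$, and (6) becomes

$$\Sigma\le1.015\,gv-0.281\,g^2+0.153\,f^2+1.344\,(v-1.35g)^2.$$

Comparison with (C1) verifies the hypothesis term by term.

### 2. Ladder coupling

The inputs to (8) are

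$$\int_kug<0.603,\qquad \iota<0.09,\qquad \langle q^2\rangle_g=15/14,\qquad \langle\tilde E\rangle_g<1.65.$$

It remains to bound $\|s\|^2$ from below. Let $h=e^{-0.3Q^2}$ and $p_j=\int_kk^{2j}p_ke^{-0.3k^2}$. For radial $p,p'\ge0$, angular integration and $\sinh x\ge x+x^3/6$ give

$$\int_Q(p*p')\,h\ge p_0p_0'+0.06\,p_1p_1'.$$

The moments $(p_0,p_1)$ are $(0.3734,0.457)$ for $v^2$, $(0.1999,0.1764)$ for $g^2$, and $(0.3208,0.576)$ for $ug$. Thus $\int_Qsh>0.755$. Since $\|h\|^2=0.9534$, Cauchy-Schwarz gives $\|s\|^2>0.59$.

Altogether $\rho<2.218$ and $\kappa^2<1.71$, so (9) yields $\tau<1.458$.

## Appendix D: Weak- and strong-coupling limits

### 1. BCS side

Take $\Delta=\lambda=0$, $\omega=1$ and $g=v=\theta(k_F-|k|)$, with $k_F^2=\mu+4|a|n_g/\pi$. Choose $\tilde E=|k^2-k_F^2|+\epsilon$ with $\epsilon=K|a|$, and $y=1/\tau$.

Since $fg=0$, we have $B_1=n_g^2/\epsilon$ and $B_2=0$. Moreover $d=O(1/\epsilon)$, and we may take $R_1=0$. Each of $R_0$, $R_\epsilon$ and $\tau$ equals $\pi/4|a|$ up to relative corrections $o(1)$.

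It follows that both $\Sigma$ and $E-|k^2-k_F^2|$ are $O(|a|)$, with constants that do not grow with $K$. The hypothesis therefore holds for large fixed $K$ and small $|a|$.

As $\epsilon\to0$, monotone convergence gives

$$\tau+\frac\pi{4a}\to\Big\langle\int_k\Big[\frac1{2k^2}-\frac{\theta(|k|-k_F)\,\theta(|k'|-k_F)}{k^2+k'^2-q^2-q'^2}\Big]\Big\rangle_g.$$

This is the second-order integral evaluated in [16]. Expanding $\Omega_0-n_g^2/\tau$ yields (11). Our choice of $k_F$ is stationary to first order, so the Legendre transform holds through second order.

### 2. BEC side

Set $a=1$, $v=v_0/(k^2+1)$ and $\Delta=2v_0$, with $v_0\to0$ and $\mu+1=O(v_0^2)$. Then

$$\Omega_0=-\frac\pi2(\mu+1)v_0^2+\frac\pi8v_0^4+O(v_0^6).$$

A dimer scattering length $a_{dd}$ corresponds to the quartic coefficient $\pi a_{dd}/16$.

Take $g=e^{-0.36k^2}$, cut off at large $k$, together with $\lambda=0$ and $\tilde E=k^2+\chi$, where $\chi=1+Kv_0^2$. In the limit, $s=e^{-0.18Q^2}$ and $\iota=0$. Equations (8) and (9) give $\rho=3.060$, $\kappa^2=5.125$ and $\tau\le\bar\tau=1.466$.

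Choose $\omega=n_{gv}/n_g$, $y=\omega^2/\bar\tau$ and $R_0=R_1=1$. Then $\sigma>0$ and $\Sigma=O(v_0^2)$, so the hypothesis holds for large $K$.

With $n_g=0.7253$ and $n_{gv}=0.5851\,v_0$, the bound (7) lowers the quartic coefficient from $\pi/8$ to less than $\pi/8-0.1519$. This corresponds to $a_{dd}<1.23a$.
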